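# A Sharp Threshold for the Outage Analysis of Separately-Correlated Rician Fading MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian approximation of the mutual information of a large MIMO channel describes the center of its distribution, whereas reliable links operate in the tail. We study the tail of the $n\times n$ Rician channel with arbitrary line-of-sight and correlation matrices, down to outage probabilities exponentially small in $n^2$. Let $\nu$ be the saddlepoint of the cumulant generating function at the target rate, and let $\theta$ be the largest eigenvalue of the channel covariance. We prove that the problem changes nature at $\nu\theta=8$. Below this value, the saddlepoint formula has vanishing relative error, the outage probability can be approximated in polynomial time, and the outage exponent is determined by the joint moments of the channel parameters. Arbitrarily little above it, channels with the same limiting moments can have different exponents, approximation within a factor $e^{n^2}$ is NP-hard, and the exponent is uncomputable. These failures already occur with arbitrarily weak correlation at one end of the link.

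## I. Introduction

The performance of a slowly fading MIMO link at rate $r$ is governed by the outage probability [1]

$$P_o(r)=\Pr\{I(H)\le r\},\qquad I(H)=\ln\det(\mathbf I+HH^*).$$

We consider the separately-correlated Rician channel

$$H=\bar H+R^{1/2}H_wT^{1/2}.\tag{1}$$

Here $\bar H$ is the line-of-sight (LOS) matrix, $R$ and $T$ are nonnegative definite, and $H_w$ has iid $\mathcal N_c(0,1)$ entries. Outage analysis under such models is a long-standing problem [2].

The center of the distribution is well understood. Moustakas *et al.* [3] obtained its Gaussian limit for $\bar H=0$ by the replica method, and Taricco [4] extended the calculation to (1). Rigorous results on the mean and the fluctuations are given in [5], [6]. Zhuang *et al.* [7] treat more general correlation structures.

Less is known about the tail. Zheng and Tse [8] determine its slope at infinite signal-to-noise ratio (SNR). For iid Rayleigh fading, Kazakopoulos *et al.* [9] derive the large-system exponent at finite SNR, and Li *et al.* [10] study the saddlepoint approximation. Simon *et al.* [11] give exact generating functions for correlated Rayleigh and for uncorrelated Rician fading. These finite-SNR methods rely on integrating out eigenvectors. To our knowledge, no large-system tail result allows both a general LOS matrix and correlation.

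With both present, the generating function is an integral involving several noncommuting matrices. Such integrals have large-size limits under suitable convexity assumptions [12], [13]. Outside that setting, the two definitions of free entropy were recently separated [14], [15], and Jekel [15] suggests that the undecidability theorem of Ji *et al.* [16] may affect large deviations as well. Wydaeghe [17] uses that theorem to prove that Gaussian network capacity is uncomputable. His reduction, like ours, passes through an optimization over projections attached to a graph.

This paper determines how far into the tail a general asymptotic theory of (1) can reach. The answer is a sharp computational threshold, analogous to that of the hard-core model [18], [19]. Our contributions are the following.

- We attach to each rate a *depth* $\nu\theta$. At depths below 8, we prove a saddlepoint formula, give an approximation algorithm, and calculate the outage exponent (Theorem 1). This part combines Langevin dynamics, as in [12], with Stein's method, as in [20].
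- For every bound on the depth larger than 8, we show that neither a moment-based formula nor an efficient algorithm exists, the latter under the usual complexity assumptions. The exponent is in fact uncomputable (Theorem 2).
- The main new tool is Proposition 1. It realizes an arbitrary quadratic optimization over projections as the outage exponent of an almost uncorrelated channel, at a depth arbitrarily close to 8.

### A. Notation and basic results

We write $\|A\|$ for the Frobenius norm, $\|A\|_\infty$ for the spectral norm, and $\tau$ for the normalized trace. We set $\|A\|_\tau^2=\tau(A^*A)$. Derivatives refer to the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^*B$. Projections are orthogonal, and a *symmetry* is a matrix $S=2P-\mathbf I$ with $P$ a projection. $Q$ is the Gaussian tail function.

**Lemma 1.** On $n\times n$ matrices, $\nabla I=2(\mathbf I+HH^*)^{-1}H$, so $I$ is $\sqrt n$-Lipschitz. Moreover,

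$$-\tfrac14\|\Delta\|^2\le \mathrm d^2I[\Delta,\Delta]\le2\|\Delta\|^2,\qquad |\mathrm d^3I[\Delta_1,\Delta_2,\Delta_3]|\le4\|\Delta_1\|_\infty\|\Delta_2\|\|\Delta_3\|.$$

At $H=\operatorname{diag}(x_i)$ with real $x_i$, if $\Delta$ has Hermitian part $\Delta^h$ and anti-Hermitian part $\Delta^a$, then

$$\tfrac12\mathrm d^2I[\Delta,\Delta]=\sum_{i,j}\Big(\gamma(x_i,x_j)|\Delta^h_{ij}|^2+\gamma(x_i,-x_j)|\Delta^a_{ij}|^2\Big),\qquad \gamma(x,y)=\frac{1-xy}{(1+x^2)(1+y^2)}.\tag{2}$$

*Proof.* The gradient is immediate, and its singular values are at most 1. Put $\tilde H=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}$ and $\Omega=(\tilde H-\mathrm j\mathbf I)^{-1}$. Then $I=-\ln|\det\Omega|$ and $\|\Omega\|_\infty\le1$. The second derivative is $-\operatorname{Re}\operatorname{Tr}(\Omega\tilde\Delta)^2$, which gives (2) in an eigenbasis of $\tilde H$. The third is a sum of two terms of the form $\operatorname{Re}\operatorname{Tr}(\Omega\tilde\Delta_1\Omega\tilde\Delta_2\Omega\tilde\Delta_3)$, which gives its bound.

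Finally, $-1/8\le\gamma\le1$. The lower bound follows from $8(xy-1)\le(1+xy)^2\le(1+x^2)(1+y^2)$. The singular value decomposition reduces a general $H$ to the diagonal case. ∎

## II. MIMO channel model

### A. Normalizations

The noise has unit variance, and the input covariance is absorbed into $\bar H$ and $T$ as in [4]. Appending zero rows or columns does not change $I$, so we take all matrices to be $n\times n$. The Rice factor $K$ and the SNR $\rho$ are determined by

$$\|\bar H\|^2=\frac{K\rho}{K+1}\,n,\qquad \operatorname{Tr}R\operatorname{Tr}T=\frac{\rho}{K+1}\,n.$$

The largest eigenvalue of the covariance of $H$ is $\theta=\|R\|_\infty\|T\|_\infty$.

### B. Asymptotic setting

For $L\ge1$, let $\mathcal C(L)$ be the class of channels satisfying

$$\|R\|_\infty\le L,\quad \|T\|_\infty\le L/n,\quad \operatorname{Tr}R\ge n/L,\quad \operatorname{Tr}T\ge1/L,\quad \|\bar H\|^2\le Ln.$$

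This is the setting of [4]. It implies $L^{-2}\le n\theta\le L^2$.

The *joint moments* of a channel are the normalized traces of all words in $\bar H,\bar H^*,R,nT$.

## III. Cumulant generating function and depth

For $\nu\ge0$, define

$$g(\nu)=\ln\mathsf E[e^{-\nu I(H)}],\qquad \mu_\nu=-g'(\nu),\qquad \sigma_\nu^2=g''(\nu).$$

The replica calculation of [4] concerns fixed $\nu$. The tail corresponds to $\nu$ of order $n$.

Let $\mathsf E_\nu$ denote expectation when $H_w$ has density proportional to $e^{-V}$, where

$$V(W)=\|W\|^2+\nu f(W),\qquad f(W)=I(\bar H+R^{1/2}WT^{1/2}).$$

Under this tilted law, $f$ has mean $\mu_\nu$ and variance $\sigma_\nu^2$, and

$$P_o(r)=e^{g(\nu)+\nu r}B,\qquad B=\mathsf E_\nu\big[e^{\nu(f-r)}1_{\{f\le r\}}\big].\tag{3}$$

The function $\mu_\nu$ is strictly decreasing. We define the **depth** of a rate as

$$\chi(r)=\inf\{c\ge0:\ \mu_{c/\theta}\le r\}.$$

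Thus $\chi(\mu_\nu)=\nu\theta$. The ergodic rate has depth zero, and the depth grows as the rate is lowered.

By Lemma 1, the Hessian of $V$ lies between $2(1-\nu\theta/8)$ and $2(1+\nu\theta)$. So $V$ is uniformly convex at depths below 8. We shall see that this elementary sufficient condition is the exact boundary.

## IV. Outage below the threshold

**Theorem 1.** *Fix $L\ge1$ and $c<8$. All constants below depend only on $L$ and $c$.*

*(a) For every channel in $\mathcal C(L)$ with $n\ge2$, and every $\nu\le c/\theta$, we have $1/C\le\sigma_\nu^2\le C$ and*

$$P_o(\mu_\nu)=e^{g(\nu)+\nu\mu_\nu+\nu^2\sigma_\nu^2/2}\,Q(\nu\sigma_\nu)\Big(1+O\big(\sqrt{\ln n/n}\big)\Big).\tag{4}$$

*(b) There is a randomized algorithm which, given a channel in $\mathcal C(L)$, a rate of depth at most $c$, and $\eta\in(0,1)$, finds $P_o$ within a factor $1\pm\eta$ with probability at least $3/4$. It uses $\mathrm{poly}(n,1/\eta)$ arithmetic operations and Gaussian samples.*

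*(c) Consider a sequence in $\mathcal C(L)$ with $\|\bar H\|_\infty\le L$. Suppose that the joint moments converge to those of $(\mathsf a,\mathsf r,\mathsf t)$ in a tracial $C^*$-probability space. Let $\xi_0,\xi_1,\dots$ be standard circular elements, free from each other and from this triple. For $0\le s<c/\limsup(n\theta)$ and $0<h\le1/5$, set $\mathsf x_0=0$ and*

$$\mathsf y_j=\mathsf a+\mathsf r^{1/2}\mathsf x_j\mathsf t^{1/2},\qquad \mathsf x_{j+1}=(1-h)\mathsf x_j-hs\,\mathsf r^{1/2}(1+\mathsf y_j\mathsf y_j^*)^{-1}\mathsf y_j\mathsf t^{1/2}+\sqrt{2h}\,\xi_j.\tag{5}$$

*Then $m(s)=\lim\mu_{sn}/n$ exists, is strictly decreasing, and satisfies*

$$\big|m(s)-\tau\ln(1+\mathsf y_j\mathsf y_j^*)\big|\le C\big(e^{-(1-c/8)hj}+\sqrt h\big).\tag{6}$$

*If $s>0$ and $r_n/n\to m(s)$, then*

$$\lim_{n\to\infty}-\frac1{n^2}\ln P_o(r_n)=\int_0^s[m(u)-m(s)]\,du>0.\tag{7}$$

*Proof.* See Appendix A. ∎

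**Remark 1.** Formula (4) extends the Gaussian outage approximation to probabilities exponentially small in $n^2$. It involves the exact function $g$, while (5) evaluates only the leading order of $g$. For channels built from fixed rational matrices by taking Kronecker products with $\mathbf I_N$, the explicit error bound (6) makes the exponent computable.

**Remark 2.** For any matrix $A$, the representation in Lemma 1 gives $|I(H+A)-I(H)|\le2\operatorname{rank}(A)\ln(1+\|A\|_\infty)$. Hence (7) is unchanged by an additional LOS term of rank $o(n/\ln n)$ and polynomially bounded norm. This covers the all-ones LOS matrix used in [4].

## V. Outage above the threshold

Call a channel *$\eta$-uncorrelated* if $T$ is a multiple of $\mathbf I$, $\|R-\mathbf I\|_\infty\le\eta$, and $\bar H$ is within $\eta$ of a multiple of $\mathbf I$ in spectral norm.

**Theorem 2.** *Fix $c_1>8$ and $\eta>0$. The following hold for $\eta$-uncorrelated channels and rates of depth at most $c_1$.*

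*(a) For some $L$, there are two sequences in $\mathcal C(L)$, with the same sizes $n\to\infty$ and the same rates, whose outage probabilities differ by a factor of at least $e^{n^2}$. Their joint moments converge, and coincide exactly up to an order proportional to $\ln n$.*

*(b) For some $L$, it is NP-hard to approximate $P_o$ within a factor $e^{n^2}$ for channels in $\mathcal C(L)$ and rates given by rational data.*

*(c) Consider the channels $(\bar H_0\otimes\mathbf I_N,\ R_0\otimes\mathbf I_N,\ (t/n)\mathbf I)$ at rates $n\varrho$, with the depth condition promised for all large $N$. No algorithm, given rational data $(\bar H_0,R_0,t,\varrho)$, computes $\limsup_N-n^{-2}\ln P_o(n\varrho)$ to within 1. The same holds for the lower limit.*

The outage probabilities in (b) are at least $e^{-O(n^2)}$, so the order of the inapproximability factor is optimal. Alternating between the sequences in (a), along a suitable subsequence, gives channels with convergent moments and no outage exponent.

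The proof, in Appendix C, rests on the following construction.

### A. Two channel states of equal cost

Fix a rational $c\in(8,c_1)$, and put

$$\psi(x)=x+\frac{cx}{1+x^2},\qquad \phi(x)=(x-b)^2+c\ln(1+x^2).$$

Then $\phi'=2(\psi-b)$. The numerator of $\psi'$ is $x^4+(2-c)x^2+1+c$. As a quadratic in $x^2$, it has discriminant $c(c-8)>0$ and two positive roots. So $\psi$ increases, decreases, and increases again on $[0,\infty)$.

For $b$ between its two local extreme values, $\psi=b$ has three simple roots $x_1<x_0<x_2$. The difference $\phi(x_2)-\phi(x_1)$ decreases with $b$ and changes sign. We choose $b$ so that $\phi(x_1)=\phi(x_2)=:\phi_*$. For $i=1,2$, define

$$\psi_i=\psi'(x_i)>0,\quad \ell_i=\ln(1+x_i^2),\quad \bar x=\frac{x_1+x_2}2,\quad d=\frac{x_2-x_1}2,\quad \varrho=\frac{\ell_1+\ell_2}2,$$

$$\kappa=\frac{d^2}2\Big(\frac1{\psi_1}+\frac1{\psi_2}-\frac{x_1+x_2}b\Big).$$

Since $\psi(x)/x$ is strictly decreasing, $\psi_i<b/x_i$. Hence $\kappa>0$.

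### B. From graphs to channels

Take a simple graph on $k$ vertices, with edge weights $w_e\ge0$, real vertex weights $\beta_u$, and $N\times N$ unitary matrices $U_e$. Its *value* is

$$q=\min_{(S_u)}\Big\{\sum_{e=\{u,v\},\,u<v}w_e\|S_u+U_eS_vU_e^*\|_\tau^2+\sum_u\beta_u\tau(S_u)\Big\},\tag{8}$$

where the minimum is over $N\times N$ symmetries.

Add $2k$ isolated vertices with $\beta_u=0$, label all vertices $0,\dots,3k-1$, and let $n=3kN$. Let $Y$ be the Hermitian block matrix with $Y_{uv}=(v-u)\sqrt{2w_e}\,U_e$ for each edge $e=\{u,v\}$ with $u<v$. Its diagonal blocks, and its blocks at non-edges, are zero.

For a small rational $\delta>0$, put $\varepsilon=\delta^3$ and $\lambda=\delta^{18}$, and define

$$D=\operatorname{diag}(0,\dots,3k-1)\otimes\mathbf I_N,\qquad Z=-2\delta Y+2\delta^2\operatorname{diag}(\beta_u)\otimes\mathbf I_N,$$

$$M=-\frac1{4d}\Big[\kappa Z+d^2\Big(\frac1{\psi_2}-\frac1{\psi_1}\Big)D^2\Big].$$

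The channel is

$$R=(\mathbf I+\varepsilon D)^{-1},\qquad T=\frac\lambda n\mathbf I,\qquad \bar H=\bar x\mathbf I+R\big[(b-\bar x)\mathbf I+\varepsilon^2M\big].\tag{9}$$

**Proposition 1.** *For $\delta\le\delta_0$ and $n\ge\delta^{-9}$, the rate $n\varrho$ has depth at most $c_1$ on the channel (9), and*

$$-\frac1{n^2}\ln P_o(n\varrho)=a+\frac{\kappa}{3k\delta^{10}}\big(q+O(\delta)\big).\tag{10}$$

*The number $\delta_0$ and the implied constant can be computed from $(c,c_1,k,w,\beta)$, and $a$ from these data and $\delta$. None of them depends on $N$ or on the $U_e$.*

*The same expansion, with a different $a$, holds for $-g(c/\theta)/n^2$. The conclusions persist if $\bar H$ (in spectral norm) and $\varrho$ are changed by $O(\delta^9)$.*

*Proof.* See Appendix B. ∎

For small $\delta$, the channel (9) is $\eta$-uncorrelated and belongs to $\mathcal C(L)$ with $L=1/\lambda$. The last sentence of the proposition allows us to round its data to rational numbers.

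**Remark 3.** The Rice factor of (9) is large, which lets us stay close to depth 8. If the depth is unrestricted, NP-hardness persists arbitrarily near any prescribed $K,\rho>0$.

To see this, let $\bar H_0,R_0$ come from a hard channel of size $n_0$. Fix an integer $p\ge2$ with $(b+1)^2/p<K\rho/(K+1)$. Take $n=pn_0$, $T=\mathbf I/n$, $R=p\lambda R_0\oplus\alpha_1\mathbf I$ and $\bar H=\bar H_0\oplus\alpha_2\mathbf I$, with $\alpha_1,\alpha_2$ chosen to match $K$ and $\rho$.

The upper left block has the law of the hard channel and is independent of the other entries. Those entries cannot decrease $I$. With probability $e^{-O(n^2\ln(1/\delta))}$, their Frobenius norm is at most $\delta^9n_0/\sqrt n$, and they then add at most $\delta^9n_0$ to $I$. Thus (10) holds for the enlarged channel, with $n_0$ in place of $n$.

## VI. Analytic example: the uncorrelated channel

For uncorrelated fading and white input, $\theta=\rho/((K+1)n)$. Theorem 1 therefore covers

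$$\nu<\frac{8(K+1)}{\rho}\,n.$$

For $K=\rho=10$ dB, this is $\nu<8.8\,n$. In this special case, $g$ is also given for all $\nu$ by the exact formulas of [11].

That solvability is unstable. Transposition preserves $I$ and moves the correlation in (9) to the transmitter, where it can be produced by the input covariance alone. Hence Theorem 2 applies to *uncorrelated* Rician fading driven by an input that is arbitrarily close to white.

The SNR required is moderate. As $c\downarrow8$, both $x_i$ tend to $\sqrt3$ and $b^2$ tends to 27, so the hard channels have an SNR of about 14.3 dB.

## VII. Conclusions

The large-system analysis of the separately-correlated Rician channel extends from the center of the distribution to every depth below 8. Over the whole class of channels, it cannot be extended to any larger depth. Beyond that point, no replica formula or deterministic equivalent based on joint moments is valid in general, and no algorithm computes the exponent.

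The threshold is a worst-case one, and particular families remain solvable beyond it. We have not treated depth exactly 8, nor determined the threshold for a prescribed Rice factor and SNR.

## Appendix A. Proof of Theorem 1

Let $\nu\theta\le c$ and $\alpha=1-c/8$. In this appendix, $\mathsf E$ and $\Pr$ refer to the tilted law, and we drop the subscript $\nu$. By Lemma 1, with operator norms on the derivatives,

$$\|\nabla f\|\le L,\quad \|\mathrm d^2f\|\le C/n,\quad 2\alpha\le \mathrm d^2V\le18,\quad \|\mathrm d^3V\|\le C/\sqrt n,\quad \nu\le Cn.$$

Uniform convexity implies [21, Ch. 5] that every $l$-Lipschitz function $u$ satisfies

$$\Pr\{|u-\mathsf Eu|>t\}\le2e^{-\alpha t^2/l^2}.\tag{11}$$

**1) The variance.** By (11), $\sigma^2\le C$. For the lower bound, let $\triangle$ be the Laplacian and put $\mathcal L=\triangle-\langle\nabla V,\nabla\rangle$.

Integration by parts gives $\mathsf E\|\nabla V\|^2=\mathsf E\triangle V\le Cn^2$. Since $\|\nabla V-2W\|\le Cn$, it follows that $\mathsf E\|W\|^2\le Cn^2$ and $\mathsf E\|H\|^2\le Cn$.

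Direct differentiation, followed by $\operatorname{Tr}(RA^{-1})\operatorname{Tr}(RA)\ge(\operatorname{Tr}R)^2$ and its analogue for $T$, gives

$$\triangle f=4\operatorname{Tr}[R(\mathbf I+HH^*)^{-1}]\operatorname{Tr}[T(\mathbf I+H^*H)^{-1}]\ge\frac{n^3}{C(n+\|H\|^2)^2}.$$

By Jensen's inequality, $\mathsf E\langle\nabla V,\nabla f\rangle=\mathsf E\triangle f\ge n/C$. Cauchy–Schwarz then gives $\mathsf E\|\nabla f\|^2\ge1/C$. Next, Bochner's identity yields

$$\mathsf E(\mathcal Lf)^2=\mathsf E\big[\operatorname{Tr}((\mathrm d^2f)^2)+\mathrm d^2V[\nabla f,\nabla f]\big]\le C.$$

Therefore $\mathsf E\|\nabla f\|^2=-\mathsf E[(f-\mu)\mathcal Lf]\le C\sigma$, and $\sigma^2\ge1/C$.

**2) A Stein identity.** Consider the diffusion with generator $\mathcal L$. Its first derivative $J_t$ with respect to the initial point solves $\dot J=-\mathrm d^2V\,J$, so $\|J_t\|\le e^{-2\alpha t}$. Its second derivative solves $\dot J'=-\mathrm d^2V\,J'-\mathrm d^3V[J,J]$ with $J'_0=0$, so $\|J'_t\|\le Cn^{-1/2}e^{-2\alpha t}$.

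Consequently, $\zeta=\int_0^\infty(e^{t\mathcal L}f-\mu)\,dt$ satisfies

$$-\mathcal L\zeta=f-\mu,\qquad \|\nabla\zeta\|\le C,\qquad \|\mathrm d^2\zeta\|\le Cn^{-1/2}.$$

The function $\omega=\langle\nabla f,\nabla\zeta\rangle$ is thus bounded by $C$ and is $Cn^{-1/2}$-Lipschitz. Being analytic and nonconstant, $f$ has a density. Integration by parts gives, for every Lipschitz $F$,

$$\mathsf E[(f-\mu)F(f)]=\mathsf E[\omega F'(f)].\tag{12}$$

In particular, $\mathsf E\omega=\sigma^2$. By (11), $\Pr\{|\omega-\sigma^2|>t\}\le2e^{-nt^2/C}$.

By Stein's method [22, Ch. 3], (12) bounds the total variation and 1-Wasserstein distances between $f$ and $\mathcal N(\mu,\sigma^2)$ by $2\mathsf E|\omega-\sigma^2|/\sigma^2$ and $\mathsf E|\omega-\sigma^2|/\sigma$, respectively. Both are $O(n^{-1/2})$.

**3) Part (a).** Take $r=\mu$ in (3). If $f$ were Gaussian, $B$ would equal $B_0=e^{\nu^2\sigma^2/2}Q(\nu\sigma)$, which is of order $1/(1+\nu)$. For $\nu\le1$, the total variation bound proves (4).

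For $\nu>1$, use $F(x)=\min\{1,e^{\nu(x-r)}\}$, for which $\mathsf EF'(f)=\nu B$. The function $(x-\mu)F(x)$ is 1-Lipschitz, and its Gaussian expectation is $\sigma^2\nu B_0$. Hence (12) gives

$$\sigma^2\nu(B-B_0)=O(n^{-1/2})+\mathsf E[(\sigma^2-\omega)F'(f)].$$

The last term has modulus at most $t\nu B+C\nu e^{-nt^2/C}$. Taking $t$ to be a large multiple of $\sqrt{\ln n/n}$ proves (4) for large $n$. For bounded $n$, it suffices to note that $B\le1$ and $\nu\le Cn$.

**4) Part (b).** The variance lower bound, (11), and the Paley–Zygmund inequality give a constant $\eta_0>0$ such that $\Pr\{f\le\mu-2\eta_0\}\ge\eta_0$. If $\mu-\eta_0\le r\le\mu$, then (12), with the same $F$, gives

$$C\nu B\ge\mathsf E[(\mu-f)(1-F(f))]\ge2\eta_0^2(1-e^{-\nu\eta_0}).$$

Thus $B\ge1/(Cn)$. At $\nu=0$, we have $B\ge\eta_0$ for all $r\ge\mu-\eta_0$.

The tilted law is smooth and uniformly log-concave. It can therefore be sampled within total variation $\eta'$ in time $\mathrm{poly}(n,1/\eta')$ [23].

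Starting from $\nu=0$, increase $\nu$ in steps of a small constant size $\nu_0$, estimating $\mu_\nu$ within $\eta_0/4$ at each step. Stop when the estimate is at most $r+3\eta_0/4$. Since $\sigma^2\le C$, the procedure stops either at $\nu=0$ with $\mu_0\le r+\eta_0$, or after $O(n)$ steps with $r<\mu_\nu\le r+\eta_0$. In particular, it never leaves the range $\nu\theta\le c$.

Each ratio $e^{g(\nu+\nu_0)-g(\nu)}=\mathsf E_\nu e^{-\nu_0f}$ is the mean of a variable of bounded relative variance, by (11). At the final step, $B\ge1/(Cn)$ is the mean of a variable in $[0,1]$. Polynomially many samples thus estimate every factor in (3) to the required accuracy.

**5) Part (c).** For $\nu=sn$, run the Langevin recursion

$$W_{j+1}=W_j-\tfrac h2\nabla V(W_j)+\sqrt{2h}\,G_j,\qquad W_0=0,$$

where the $G_j$ are independent standard complex Gaussian matrices.

We use [24, Th. 1]. For a potential on $\mathbb R^p$ with Hessian between $m_1>0$ and $m_2$, and a step $h'\le2/(m_1+m_2)$, the 2-Wasserstein error after $j$ steps is at most $(1-m_1h')^j$ times the initial error, plus $2(m_2/m_1)\sqrt{h'p}$. Here $p=2n^2$, $h'=h/2$, and the initial error is at most $Cn$ by step 1. Since $f$ is $L$-Lipschitz,

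$$|\mu_{sn}-\mathsf Ef(W_j)|\le Cn(e^{-\alpha hj}+\sqrt h).\tag{13}$$

The matrices $W_j/\sqrt n$ obey (5), with $(\bar H,R,nT,G_j/\sqrt n)$ in place of $(\mathsf a,\mathsf r,\mathsf t,\xi_j)$. For fixed $h$ and $j$, all their spectral norms are bounded with probability tending to one. We may therefore approximate the square roots, inverses and logarithm uniformly by polynomials.

Asymptotic freeness [25, Sec. 5.4] then gives $\mathsf Ef(W_j)/n\to\tau\ln(1+\mathsf y_j\mathsf y_j^*)$. The required uniform integrability follows from $I(H)/n\le\ln(1+\|H\|^2/n)$. Letting $j\to\infty$ and then $h\to0$ in (13) shows that $m(s)$ exists, and (6) follows.

The derivative of $\mu_{sn}/n$ in $s$ lies in $[-C,-1/C]$. So $m$ is strictly decreasing, and the saddlepoint $\nu_n$ of $r_n$ satisfies $\nu_n/n\to s$. Finally, (4) gives

$$-\ln P_o(r_n)=\int_0^{\nu_n}(\mu_\nu-r_n)\,d\nu+O(\ln n),$$

which proves (7). ∎

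## Appendix B. Proof of Proposition 1

All implied constants depend only on $(c,c_1,k,w,\beta)$, and every estimate is effective. For matrices, $O(\cdot)$ refers to the spectral norm. Note that $D$, $Y$ and $M$ are $O(1)$.

For the channel (9), $\theta=\lambda/n$ and

$$\Gamma(H):=\operatorname{Tr}[(H-\bar H)^*R^{-1}(H-\bar H)]=\theta\|H_w\|^2.$$

We first calculate $\Phi=\min_H[\Gamma(H)+cI(H)]$. Expanding the square gives $\Gamma+cI=F+na_0$, where

$$F(H)=\|H-b\mathbf I\|^2+cI(H)+\varepsilon\operatorname{Tr}[(H-\bar x\mathbf I)^*D(H-\bar x\mathbf I)]-2\varepsilon^2\langle M,H-\bar x\mathbf I\rangle.$$

Here $a_0=\tau(ARA)-(b-\bar x)^2$, with $A=(b-\bar x)\mathbf I+\varepsilon^2M$. This number is $O(\varepsilon)$. It is independent of $N$ and of the $U_e$, since $R$ is scalar on each block and the $U_e$ are unitary.

**1) Reduction to one projection.** For a projection $P$ on $\mathbb C^n$, put

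$$S=2P-\mathbf I,\qquad X_P=\bar x\mathbf I+dS,\qquad \mathcal J(P)=\|DP-PD\|^2+\operatorname{Tr}ZP.$$

Thus $X_P$ equals $x_1$ on the kernel of $P$ and $x_2$ on its range.

**Lemma 2.** *There is an explicit $a_1=\phi_*+O(\varepsilon)$, independent of $N$ and of the $U_e$, such that*

$$\min F=na_1+\kappa\varepsilon^2\min_P\mathcal J(P)+O(\varepsilon^3n).$$

*For each $P$, there is a matrix $H_P=X_P+O(\varepsilon)$ with $F(H_P)=na_1+\kappa\varepsilon^2\mathcal J(P)+O(\varepsilon^3n)$.*

*Proof.* Let $H$ be a global minimizer, with polar decomposition $H=U|H|$. Stationarity reads

$$H-b\mathbf I+c(\mathbf I+HH^*)^{-1}H+\varepsilon D(H-\bar x\mathbf I)-\varepsilon^2M=0.$$

This first shows that $H=O(1)$, and then that $U\psi(|H|)=b\mathbf I+O(\varepsilon)$. Taking singular values, we obtain $\psi(|H|)=b\mathbf I+O(\varepsilon)$, and hence $U=\mathbf I+O(\varepsilon)$. Every singular value of $H$ is therefore within $O(\varepsilon)$ of $x_0$, $x_1$ or $x_2$.

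Varying a singular value near $x_0$, with its singular vectors fixed, gives the second derivative $2\psi'(x_0)+O(\varepsilon)<0$. This is impossible at a minimum. So $H=X_P+O(\varepsilon)$ for some $P$.

Now fix any $P$, and expand $F(X_P+\Delta)$ for $\Delta=O(\varepsilon)$. The gradient of $\|H-b\mathbf I\|^2+cI(H)$ vanishes at $X_P$. Since $S^2=\mathbf I$, Lemma 1 gives

$$F(X_P+\Delta)=n\phi_*+\varepsilon d^2\operatorname{Tr}D-2\varepsilon^2d\operatorname{Tr}MS+\mathcal Q(\Delta)+2\varepsilon d\langle DS,\Delta\rangle+O(\varepsilon^3n),$$

where $\mathcal Q(\Delta)=\|\Delta\|^2+\frac c2\mathrm d^2I[\Delta,\Delta]$.

Use blocks 1 and 2 for the kernel and the range of $P$. Because $1+c\gamma(x,y)=(\psi(x)-\psi(y))/(x-y)$, formula (2) gives

$$\mathcal Q(\Delta)=\sum_{i=1}^2\Big(\psi_i\|\Delta^h_{ii}\|^2+\frac b{x_i}\|\Delta^a_{ii}\|^2\Big)+\frac{2b}{\bar x}\|\Delta^a_{12}\|^2.$$

The linear term is

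$$\langle DS,\Delta\rangle=-\langle D_{11},\Delta^h_{11}\rangle+\langle D_{22},\Delta^h_{22}\rangle+2\langle D_{12},\Delta^a_{12}\rangle.$$

Neither expression involves $\Delta^h_{12}$. Completing the squares, the minimum of $\mathcal Q(\Delta)+2\varepsilon d\langle DS,\Delta\rangle$ is

$$-\varepsilon^2d^2\Big(\frac{\|D_{11}\|^2}{\psi_1}+\frac{\|D_{22}\|^2}{\psi_2}+\frac{2\bar x}b\|D_{12}\|^2\Big).$$

It is attained by taking

$$\Delta^h_{11}=\frac{\varepsilon d}{\psi_1}D_{11},\qquad \Delta^h_{22}=-\frac{\varepsilon d}{\psi_2}D_{22},\qquad \Delta^a_{12}=-\frac{\varepsilon d\bar x}bD_{12},$$

with the remaining components zero. This $\Delta$ is $O(\varepsilon)$ and defines $H_P=X_P+\Delta$.

Finally, substitute

$$\|D_{11}\|^2=\operatorname{Tr}D^2(\mathbf I-P)-\|D_{12}\|^2,\quad \|D_{22}\|^2=\operatorname{Tr}D^2P-\|D_{12}\|^2,\quad \|DP-PD\|^2=2\|D_{12}\|^2.$$

By the definitions of $\kappa$ and $M$, the terms depending on $P$ add up to $\kappa\varepsilon^2\mathcal J(P)$. The others give $a_1=\phi_*+\varepsilon d^2\tau(D)+\varepsilon^2[2d\,\tau(M)-d^2\tau(D^2)/\psi_1]$. ∎

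**2) Reduction to the graph.** From now on, blocks are indexed by vertices.

**Lemma 3.** *With $q_0=\sum_u\beta_u-4\sum_ew_e$, we have $\min_P\mathcal J(P)=\delta^2N(q+q_0+O(\delta))$.*

*Proof.* For a block-diagonal projection $P^0=\bigoplus_uP_u$ and a matrix $A$, write

$$\hat A=P^0A(\mathbf I-P^0)+(\mathbf I-P^0)AP^0.$$

The map $A\mapsto\hat A$ is an orthogonal projection in the Frobenius inner product. With $S_u=2P_u-\mathbf I$, each edge satisfies

$$\frac{\|\hat Y_{uv}\|^2}{(u-v)^2}=2w_e\|P_uU_e-U_eP_v\|^2=2w_eN\big(1-\tfrac14\|S_u+U_eS_vU_e^*\|_\tau^2\big).$$

Consequently, the quantity

$$\mathcal K(P^0)=-\sum_{u\ne v}\frac{\|\hat Y_{uv}\|^2}{(u-v)^2}+2\sum_u\beta_u\operatorname{Tr}P_u$$

has minimum $N(q+q_0)$ over $P^0$.

For the lower bound, take any $P$. Let $P_u$ be the spectral projection of $P_{uu}$ on $(1/2,1]$, and put $\Xi=P-P^0$. Since $\min(t,1-t)^2\le t(1-t)$ on $[0,1]$,

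$$\sum_u\|\Xi_{uu}\|^2\le\sum_u\operatorname{Tr}(P_{uu}-P_{uu}^2)=\sum_{u\ne v}\|\Xi_{uv}\|^2.$$

Hence $\|\Xi\|^2\le2\|DP-PD\|^2$.

The equation $P^2=P$ gives $P^0\Xi P^0=-P^0\Xi^2P^0$. It gives the same identity, with a plus sign, for $\mathbf I-P^0$. Thus $\Xi-\hat\Xi$ has trace norm at most $\|\Xi\|^2$. Since $\hat Z=-2\delta\hat Y$ and $\hat Y$ has zero diagonal blocks,

$$\mathcal J(P)\ge(1-2\|Z\|_\infty)\sum_{u\ne v}(u-v)^2\|\Xi_{uv}\|^2-2\delta\sum_{u\ne v}\langle\hat Y_{uv},\Xi_{uv}\rangle+2\delta^2\sum_u\beta_u\operatorname{Tr}P_u.$$

Completing the squares and using $Z=O(\delta)$ gives $\mathcal J(P)\ge\delta^2\mathcal K(P^0)-O(\delta^3N)$.

Conversely, given $P^0$, let $A_{uv}=\hat Y_{uv}/(u-v)^2$ for $u\ne v$, and $A_{uu}=0$. Then $A=A^*=\hat A$. The matrix $G=AP^0-P^0A$ is anti-Hermitian and satisfies $GP^0-P^0G=A$. Therefore

$$P=e^{\delta G}P^0e^{-\delta G}=P^0+\delta A+O(\delta^2)\tag{14}$$

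is a projection with $\mathcal J(P)=\delta^2\mathcal K(P^0)+O(\delta^3N)$. ∎

Since $\varepsilon=\delta^3$, the two lemmas give an explicit $a_2=\phi_*+O(\varepsilon)$ such that

$$\frac\Phi n=a_2+\frac{\kappa\delta^8}{3k}\,q+O(\delta^9).\tag{15}$$

**3) Matching the rate.** Choose an optimal $P^0$, and form $P$ by (14). On the isolated vertices, we are free to use any diagonal projections. All the resulting matrices $H_P$ satisfy

$$\Gamma(H_P)+cI(H_P)=\Phi+O(\delta^9n),\qquad I(H_P)=n\ell_1+(\ell_2-\ell_1)\operatorname{rank}P+O(\varepsilon n).$$

Change the $2n/3$ free diagonal entries of $P$ from 0 to 1, one at a time. The rank moves from at most $n/3$ to at least $2n/3$. The part of $H_P$ on the isolated vertices is a diagonal direct summand, so each step changes $I$ by $O(1)$. As $n\ge\delta^{-9}$, one of these matrices, say $H_*$, satisfies

$$n\varrho-O(\delta^9n)\le I(H_*)\le n\varrho-2\delta^9n,\qquad \Gamma(H_*)=\Phi-cn\varrho+O(\delta^9n).\tag{16}$$

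**4) Probabilities.** We use two facts about the untilted channel. The first is

$$\mathsf E\,e^{(1-\lambda)\Gamma(H)/\theta}=\lambda^{-n^2}.\tag{17}$$

The second is that, for every deterministic matrix $H'$,

$$\Pr\{|I(H)-I(H')|\le2\delta^9n\}\ge\tfrac34e^{-\Gamma(H')/\theta}.\tag{18}$$

To prove (18), note that the ball $\|H_w\|\le2n$ has probability at least $3/4$. By its symmetry, translating it by $W'$ multiplies its probability by at least $e^{-\|W'\|^2}$. Choose $W'$ to correspond to $H'$. On the translated ball, $\|H-H'\|\le2\sqrt{\lambda n}$, and Lemma 1 applies.

In outage, $\Gamma(H)\ge\Phi-cn\varrho$. Markov's inequality and (17) bound $P_o$ from above, while (16) and (18) bound it from below. Together they give

$$-\frac\lambda{n^2}\ln P_o(n\varrho)=\frac\Phi n-c\varrho+O(\delta^9).$$

With (15), this proves (10).

Similarly, combine $cI\ge(1-\lambda)(\Phi-\Gamma)$ with (17), and apply (18) at $H_*$. This gives $-\theta g(c/\theta)=\Phi+O(\delta^9n)$, which is the claimed expansion for $g$.

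Applying (18) at $H'=x_1\mathbf I$ gives $-\theta g(c_1/\theta)\le n[\phi_*+(c_1-c)\ell_1+O(\varepsilon)]$. By convexity of $g$,

$$\mu_{c_1/\theta}\le\frac{\theta[g(c/\theta)-g(c_1/\theta)]}{c_1-c}\le n[\ell_1+O(\varepsilon)]<n\varrho.$$

This is the bound on the depth.

Finally, changing $\bar H$ by $O(\delta^9)$ changes $\sqrt{\Gamma(H)}$ by $O(\delta^9\sqrt n)$, uniformly in $H$. It therefore changes $\Phi$ and each $\Gamma(H_P)$ by $O(\delta^9n)$. Steps 3 and 4 remain valid after this change, and after a change of $O(\delta^9)$ in $\varrho$. ∎

## Appendix C. Proof of Theorem 2

We use the Ramanujan graphs of [26]. For every large prime $p\equiv1\pmod{20}$, there are three explicit generators of $\mathrm{PSL}_2(\mathbb F_p)$ whose Cayley graph is 6-regular and has girth at least $2\log_5p$. Apart from the simple eigenvalue 6, its spectrum lies in $[-2\sqrt5,2\sqrt5]$.

Let $U_1,U_2,U_3$ be the images of these generators in any unitary representation. Every irreducible representation occurs in the regular one. Hence the operator

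$$\mathcal A(S)=\sum_{i=1}^3(U_iSU_i^*+U_i^*SU_i)$$

equals 6 on the commutant, and has norm at most $2\sqrt5$ on its orthogonal complement.

In parts (a) and (b), all $\beta_u$ vanish, and the graph consists of cycles sharing a single vertex 0. A cycle *carries* a unitary $V$ if its last edge has residual $\|S_u+VS_0V^*\|_\tau$ and its other edges have $U_e=\mathbf I$. By the triangle inequality, the sum of the residuals around the cycle is at least

$$\|S_0+VS_0V^*\|_\tau\ \text{ for a triangle},\qquad \|S_0-VS_0V^*\|_\tau\ \text{ for a 4-cycle}.\tag{19}$$

**1) Part (a).** Let $U_i$ be the generators in the regular representation. Use three triangles with unit weights. In the first sequence they carry $V_i=U_i\otimes\mathbf I_2$. In the second they carry $V_i'=U_i\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

In both cases, a nonempty reduced word shorter than the girth has trace zero. The blocks of $\bar H$ have degree at most one in these unitaries and their adjoints, and $R$ and $T$ do not involve them. So the joint moments agree up to an order proportional to $\ln n$, and each is eventually constant.

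For the second sequence, $S_0=\mathbf I\otimes\operatorname{diag}(1,-1)$ anticommutes with every $V_i'$. Alternating signs along the triangles gives $q=0$. For the first sequence, (19) gives

$$q\ge\frac13\min_S\sum_i\|S+V_iSV_i^*\|_\tau^2=\frac13\min_S\big[6+\tau(S\mathcal A(S))\big]\ge\frac{6-2\sqrt5}3>\frac12.$$

Part (a) follows from (10), with a sufficiently small fixed $\delta$.

**2) Part (b).** For some constant $\eta_1>0$, it is NP-hard to approximate the maximum cut of a cubic graph on $v$ vertices within $\eta_1v$ [27]. Let $u_*$ be the least number of uncut edges of such a graph.

By König's theorem, its adjacency matrix is a sum $\Pi_1+\Pi_2+\Pi_3$ of permutation matrices. Minimizing over diagonal sign matrices $\Sigma$, we have

$$q_*:=\min_\Sigma\sum_{j=1}^3\|\Sigma+\Pi_j\Sigma\Pi_j^*\|_\tau^2=\frac{8u_*}v\le12.$$

For large $v$, choose a prime $p\equiv1\pmod{20}$ in $[v,2v]$. Let the $U_i$ act on the $m=p+1$ points of the projective line, and let $X$ be the cyclic shift of order $m$. On $\mathbb C^v\otimes\mathbb C^m$, define

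$$V_i=\mathbf I\otimes U_i\quad(i=1,2,3),\qquad V_4=\bigoplus_{x=1}^vX^x.$$

Use four 4-cycles carrying $V_1,\dots,V_4$, and three triangles carrying $\Pi_j\otimes\mathbf I$. The last edge of each triangle has weight 1, and every other edge has a large weight $w$. This graph has $k=19$ vertices, whatever the input. We claim that

$$q_*-O(w^{-1/2}+m^{-1/2})\le q\le q_*,\tag{20}$$

with an absolute implied constant.

For the upper bound, take $S_0=\Sigma\otimes\mathbf I$ and alternate signs along each cycle.

For the lower bound, consider a minimizer, and write $\approx$ for equality up to $O(w^{-1/2}+m^{-1/2})$ in $\|\cdot\|_\tau$. Since $q\le12$, all edges of weight $w$ have residual $O(w^{-1/2})$. By (19), $V_iS_0V_i^*\approx S_0$ for $i=1,\dots,4$.

The spectral gap implies that $S_0$ is close to its average over the group. The action on the projective line is 2-transitive, so this average has the form

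$$A\otimes(\mathbf I-J)+A'\otimes J.$$

Here $J$ is the rank-one projection on the constant vectors, and $A,A'$ are Hermitian contractions. Thus $S_0\approx A\otimes\mathbf I$.

The matrices $X^x$ are mutually orthogonal, so

$$\|A\otimes\mathbf I-V_4(A\otimes\mathbf I)V_4^*\|_\tau^2=2\|A-\operatorname{diag}A\|_\tau^2.$$

It follows that $S_0\approx(\operatorname{diag}A)\otimes\mathbf I$. Since $S_0^2=\mathbf I$, rounding the diagonal to signs gives $S_0\approx\Sigma\otimes\mathbf I$. The three edges of weight 1 then contribute at least the left side of (20). This proves the claim.

Now fix $w$ large and then $\delta$ small, both independently of the input graph. The rounded channel (9) has size $n=57vm$, belongs to a fixed class $\mathcal C(L)$, and is constructed in polynomial time. By (10), knowing $\ln P_o$ within $n^2$ determines $q$ within $O(\delta)$. By (20), this determines $u_*$ within $\eta_1v$ for all large $v$.

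**3) Part (c).** We use the theorem of Ji *et al.* [16], in the form given in [28, Sec. 3]. From a Turing machine, one can compute a finite two-player game with $m$ answers and rational question distribution $\pi(x,y)$. Let $\Lambda(x,y,i,j)\in\{0,1\}$ indicate a losing pair of answers. The game has the following properties.

- If the machine halts, the quantity
$$\mathcal E(P)=\sum_{x,y,i,j}\pi(x,y)\Lambda(x,y,i,j)\,\tau(P_{xi}P_{yj})$$
has infimum zero over projective measurements $(P_{xi})_i$ in finite dimension.
- Otherwise, every finite-dimensional entangled strategy loses with probability at least $1/2$.

In the second case, $\mathcal E\ge1/2$ for all families of nonnegative matrices that sum to $\mathbf I$ for each question. Indeed, the players can use these measurements and their transposes on a maximally entangled state.

Let $w=64m^4$. Minimizing over arbitrary $N\times N$ projections, define

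$$e_N=\min\Big\{\mathcal E(P)+w\sum_x\Big\|\sum_iP_{xi}-\mathbf I\Big\|_\tau^2\Big\}.$$

For projections $P,P'$ with symmetries $S,S'$,

$$\tau(PP')=\tfrac18\|S+S'\|_\tau^2+\tfrac14\tau(S+S').$$

All products of two distinct variables in $e_N$ have nonnegative coefficients. Thus, up to a known constant, $e_N$ is a value (8) with $U_e=\mathbf I_N$ and with weights independent of $N$. The channel (9) then has the Kronecker product form required in the theorem.

Direct sums show that $Ne_N$ is subadditive, so $e_N$ converges to its infimum. If the machine halts, this limit is zero.

Suppose that it does not halt, and that $e_N<1/4$ for some $N$. At a minimizer, the sums $A_x=\sum_iP_{xi}$ satisfy $\|A_x-\mathbf I\|_\tau\le z:=1/(2\sqrt w)$. Put $B_x=\max(A_x,1)^{-1/2}$, in the sense of functional calculus. Then $\|B_x-\mathbf I\|_\tau\le z/2$.

The matrices $B_xP_{xi}B_x$ sum to $\min(A_x,1)$. Adding $(\mathbf I-A_x)_+$ to one of them produces a measurement whose elements are within $2z$ of the $P_{xi}$ in $\|\cdot\|_\tau$. This changes $\mathcal E$ by at most $4m^2z=1/4$, which contradicts $\mathcal E\ge1/2$. Hence $e_N\ge1/4$ for every $N$.

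By Proposition 1, we can compute a $\delta$ and two intervals more than 2 apart with the following property. All limit points of $-n^{-2}\ln P_o(n\varrho)$ lie in the first interval if the machine halts, and in the second if it does not. An algorithm as in (c) would therefore decide the halting problem. ∎
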